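\documentclass[12pt, leqno]{amsart}
\usepackage{amssymb, hyperref, fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}

\newcommand\bA{{\mathbb A}}
\newcommand\bC{{\mathbb C}}
\newcommand\bN{{\mathbb N}}
\newcommand\bP{{\mathbb P}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cC{{\mathcal C}}
\newcommand\cK{{\mathcal K}}
\newcommand\cL{{\mathcal L}}
\newcommand\cO{{\mathcal O}}
\newcommand\cR{{\mathcal R}}
\newcommand\cU{{\mathcal U}}
\newcommand\hX{{\widehat X}}
\newcommand\tX{{\widetilde X}}
\newcommand\tw{{\widetilde w}}
\newcommand\oL{{\overline\Lambda}}
\newcommand\he{{\rm ht}}
\newcommand\Aut{{\rm Aut}}
\newcommand\Des{{\rm Des}}
\newcommand\Homb{{\rm Hom}_{\rm bir}}

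\numberwithin{equation}{section}

\title{Minimal families on generalized Bott-Samelson varieties of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the families of minimal rational curves on the generalized
Bott-Samelson varieties of reduced decompositions, in all types and
characteristics, and with singular factors allowed. On the smooth ones,
and on every projective small resolution of a Schubert variety $X(w)$,
these families correspond bijectively to the right descents of $w$.
\end{abstract}

\maketitle

\section{Introduction}

A covering family of rational curves on a projective variety is minimal
when its members through a general point form a projective variety.
On a flag variety $G/P$, the minimal families consist of lines, and
are described in \cite{CC, Strickland, LM}. For smooth Schubert varieties
with $P$ maximal, they enter the rigidity theorems of \cite{HoM, HoKw}.
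An arbitrary Schubert variety $X(w) \subset G/P$ has many partial
resolutions. Among them are the Bott-Samelson varieties and their
generalizations by Perrin \cite{Pe07}. The latter are towers of fibrations
with fibers $X(w_1), \ldots, X(w_m)$, where $w = w_1 \cdots w_m$ and
the lengths add up.

Brion and Kannan found the minimal families on Bott-Samelson
resolutions in \cite[Thm.~4.3]{BK}. Their main result,
\cite[Thm.~4.10]{BK}, treats Perrin's varieties under four assumptions:
$G$ is simply-laced, $w$ is minuscule, the decomposition comes from
Perrin's Construction~1, and all the $X(w_i)$ are smooth. The minimal
curves are then the lines of a minuscule homogeneous space, which is
a direct factor of a fiber of the tower. More recently, Bonala and Singh
\cite{BS} expressed the Gromov width of smooth generalized Bott-Samelson
varieties of any type through their minimal curves, and the Fano property
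of generalized Bott-Samelson varieties was studied in \cite{BPS}.

In this paper, we remove all four assumptions. Let $Z \to X(w)$ be
any generalized Bott-Samelson variety, or any projective small resolution.
Each inversion $\gamma$ of $w$ defines a torus-stable curve $C_\gamma$
in $Z$. Let $\Gamma(Z)$ be the set of those $\gamma$ for which $C_\gamma$
is numerically equivalent to $C_\alpha$ for some simple inversion $\alpha$,
that is, some right descent of $w$. We order this set by addition of simple
coroots to $\gamma^\vee$. Our main result (Theorem \ref{thm:main}) says that
\emph{the minimal families on $Z$ correspond bijectively to the maximal
elements of $\Gamma(Z)$}. The curves of the family attached to $\gamma$
through a general point are strict transforms of lines. They form a variety
of dimension $\he(\gamma^\vee) - 1$, and we give a cell decomposition of
the variety of their tangent directions. \emph{If $Z$ is smooth, then there
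is exactly one minimal family for each right descent of $w$.}
These results hold in every characteristic, and also for symmetrizable
Kac-Moody groups over $\bC$.

For generalized Bott-Samelson varieties, we then put the classification
in the geometric form of \cite[Thm.~4.10]{BK}. Each descent $\alpha$ yields
an explicit Schubert variety $X(u_\alpha)$ embedded in $Z$, and the minimal
curves through a general point are exactly the lines of these subvarieties
through that point (Theorem \ref{thm:gbs}). Taking $Z = X(w)$ answers
two questions from the introduction of \cite{BK}, for covering families:
we obtain a list of the families of lines, and we decide which of them
have a member in the smooth locus (Proposition \ref{prop:smooth}).

The use of torus-stable curves comes from \cite{BF, BK}. The idea of
lifting a curve to a Bott-Samelson resolution and recording its intersections
with the boundary is due to Perrin \cite{Pe05}. We show in Section
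\ref{sec:curves} that such a lift of a minimal curve meets the boundary
just once, and that the curves with this property form affine spaces of
known dimension. Cutting a minimal family by torus-stable hyperplanes
then forces it to contain a line. The closure relations among the
affine spaces of lines are determined in Section \ref{sec:lines} by
a reduction to rank two. The classification follows in Section
\ref{sec:minimal}. No case-by-case analysis is needed.

When $G$ is simply-laced and $P$ is minuscule, Theorem \ref{thm:main}
applies to every normal projective variety with a Borel-equivariant
birational morphism to $X(w)$. For other $P$ it fails in that generality
(Example \ref{ex:blowup}). We do not treat the towers of non-reduced
decompositions considered in \cite{BPS}; these need not have a dense orbit
of the Borel subgroup.

\medskip

\noindent
{\bf Notation and conventions.}
We work over an algebraically closed field. Varieties and curves are integral.
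Let $G$ be a simply-connected semi-simple group, $B$ a Borel subgroup
and $T \subset B$ a maximal torus. Over $\bC$, we also allow $G$ to be
a symmetrizable Kac-Moody group as in \cite{Kumar}. In that case roots
means real roots, and $B$ acts on the varieties considered through
algebraic quotients.

We write $R \supset R^+ \supset S$ for the sets of roots, positive roots
and simple roots, and $W$ for the Weyl group. A root $\beta$ has a root
subgroup $U_\beta$, and $G_\beta := \langle U_\beta, U_{-\beta} \rangle$.
A subset $J \subset S$ defines a root system $R_J$, a Weyl group $W_J$,
a parabolic subgroup $P_J \supset B$, and the set $W^J$ of those $w$
with $w(J) \subset R^+$. The fundamental weights are $\varpi_\alpha$,
their sum is $\rho$, and $\he(\xi) := \langle \rho, \xi \rangle$ for
$\xi \in \bZ S^\vee$. We write $\xi \leq \eta$ if
$\eta - \xi \in \bN S^\vee$. The line bundle of a weight $\lambda$ on
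a flag variety is $\cL(\lambda)$; it is globally generated when $\lambda$
is dominant.

\section{Rational curves on models of Schubert varieties}
\label{sec:curves}

\subsection{Models}

Throughout, we fix $P = P_I$ and $w \in W^I$ of length $\ell \geq 1$.
Let $z := wP \in G/P$ and $\Omega := Bz$, so that $X(w) = \overline{\Omega}$.
The inversions and the descents of $w$ form the sets
\[ R^+(w) := \{ \gamma \in R^+ \mid w\gamma < 0 \}, \qquad
\Des(w) := R^+(w) \cap S. \]
The group $U_w$ generated by the $U_{-w\gamma}$, $\gamma \in R^+(w)$,
is mapped isomorphically to $\Omega$ by $g \mapsto gz$. We embed $X(w)$
in a projective space by $\cL(\varpi)$, where
$\varpi := \sum_{\alpha \in S \setminus I} \varpi_\alpha$, and we set
$\deg(\gamma) := \langle \varpi, \gamma^\vee \rangle$ for any root $\gamma$.
As $w \in W^I$, we have $\deg(\gamma) \geq 1$ for all $\gamma \in R^+(w)$.

A \emph{model} of $X(w)$ is a projective $B$-variety $Z$ with an
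equivariant birational morphism $q : Z \to X(w)$. We also require that
$Z$ carries an ample $T$-linearized line bundle, which is automatic if
$Z$ is normal \cite{Sumihiro}. By equivariance, $q$ is an isomorphism
over $\Omega$. So we view $\Omega$ as an open subset of every model, and
we use the same letter for a curve meeting $\Omega$ and for its strict
transforms in all models. Its numerical class in $Z$ is denoted by $[C]_Z$.

The Schubert variety $X_B(w) \subset G/B$ is a model. For a curve $C$
meeting $\Omega$, we define $d(C) \in \bN S^\vee$ by requiring that
$\cL(\lambda) \cdot C = \langle \lambda, d(C) \rangle$ on $X_B(w)$ for
all $\lambda$. Thus, $C$ has degree $\langle \varpi, d(C) \rangle$ in
$X(w)$. The $T$-stable curves through $z$ are the
\[ C_\gamma := \overline{U_{-w\gamma} z} \qquad (\gamma \in R^+(w)), \]
and $d(C_\gamma) = \gamma^\vee$ (see \cite[Lemmas 3.1, 3.5]{BK}).

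\subsection{Families of rational curves}
\label{subsec:families}

Let $Z$ be a model. We use the spaces of rational curves of
\cite[II.2]{Kollar}, reviewed in \cite[\S 2]{BK}. A \emph{family} $\cK$
is the quotient by $\Aut(\bP^1)$ of the normalization of an irreducible
component of $\Homb(\bP^1,Z)$. It has a finite surjection to an irreducible
component of the locus of rational curves in the Chow variety of $Z$,
and each such component comes from one family. Let $\cU \to \cK$ be
the universal $\bP^1$-bundle and $\mu : \cU \to Z$ the evaluation map.
Set $\cU_z := \mu^{-1}(z)$, and let $\cK_z$ be its image in $\cK$.
As $z$ lies in the open orbit, $\cK$ is covering if $\cK_z$ is non-empty,
and minimal if in addition $\cK_z$ is projective.

Since $\mu$ is equivariant, $\mu^{-1}(\Omega) \simeq U_w \times \cU_z$.
So for a covering family, $\cU_z$ is a normal variety and $U_w \cK_z$
is dense in $\cK$. Denote by $\cR_z$ the locus of rational curves through
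$z$ in the Chow variety of $Z$. It follows that \emph{the covering families
correspond bijectively to the irreducible components of $\cR_z$, and the
minimal families to the projective ones}.

A rational curve which meets $\Omega$ and lies in the smooth locus of $Z$
is free, as the vector fields coming from $B$ span the tangent bundle of
$\Omega$ (see \cite[Lemma 2.5]{BK}). A free curve belongs to a unique
family, and a general member of that family avoids any given closed subset
of codimension at least $2$ (see \cite[II.3.5.4, II.3.7]{Kollar}).

\begin{lemma}\label{lem:semi}
Let $F \subset \cR_z$ be closed and irreducible. Then $d$ takes a constant
value $d_F$ on a dense open subset of $F$, and $d(C) \leq d_F$ for all
$C \in F$.
\end{lemma}

\begin{proof}
By the above, $F$ is the image of a normal variety $V$ mapping to
$\Homb(\bP^1,Z)$. The induced rational map
$g : V \times \bP^1 \dashrightarrow X_B(w)$ is defined at the generic point
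of each fiber over $V$. It is also defined in codimension $1$, and hence
on $V' \times \bP^1$ for a dense open subset $V'$. So $d$ has a constant
value $d_F$ on $V'$.

Given $C \in F$, we replace $V$ with a smooth curve mapping to $V$, whose
image meets $V'$ and contains a point above $C$. For $\alpha \in S$, the
line bundle $g^* \cL(\varpi_\alpha)$ and its generating sections extend to
the smooth surface $V \times \bP^1$. This bundle has degree
$\langle \varpi_\alpha, d_F \rangle$ on every fiber, and the sections have
finitely many common zeros. We obtain $\langle \varpi_\alpha, d(C) \rangle$
by subtracting the degree of their base locus on the fiber above $C$.
\end{proof}

\subsection{Elementary curves}

Choose a reduced decomposition $\tw = (s_{i_1}, \ldots, s_{i_\ell})$ of $w$.
The Bott-Samelson variety
$\tX = \tX(\tw) := P_{i_1} \times^B \cdots \times^B P_{i_\ell}/B$
is a smooth model dominating $X_B(w)$. It has projections
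$f_j : \tX \to \tX(s_{i_1}, \ldots, s_{i_j})$. Set
\[ \gamma_j := s_{i_\ell} \cdots s_{i_{j+1}}(\alpha_{i_j}), \qquad
\beta_j := -w\gamma_j = s_{i_1} \cdots s_{i_{j-1}}(\alpha_{i_j}), \]
so that $R^+(w) = \{ \gamma_1, \ldots, \gamma_\ell \}$. Writing the
points of $\Omega$ as $[p_1, \ldots, p_\ell]$ with
$p_j \in U_{\alpha_{i_j}} \dot s_{i_j} \simeq \bA^1$ gives coordinates
$t_1, \ldots, t_\ell$ centered at $z$. The torus acts on the $j$th axis
with weight $\beta_j$.

The complement of $\Omega$ is the union of the divisors
$D_j := \{ p_j \in B \}$, which therefore generate the Picard group.
The closure of the $j$th axis is
\[ C_{\gamma_j} = \{ [\dot s_{i_1}, \ldots, \dot s_{i_{j-1}}, g,
\dot s_{i_{j+1}}, \ldots, \dot s_{i_\ell}] \mid g \in G_{\alpha_{i_j}} \}
\simeq \bP^1, \]
whence $D_k \cdot C_{\gamma_j} = \delta_{jk}$. So any curve $C$ through
$z$ satisfies
\begin{equation}\label{eqn:class}
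[C]_{\tX} = \sum_j a_j [C_{\gamma_j}]_{\tX}, \qquad
d(C) = \sum_j a_j \gamma_j^\vee, \qquad
\text{where } a_j := D_j \cdot C \geq 0.
\end{equation}
We say that $C$ is \emph{elementary of type $\gamma_j$} if $a_j = 1$
and $a_k = 0$ for $k \neq j$. Let $M_\gamma$ be the set of elementary
curves of type $\gamma$; it may depend on $\tw$.

The roots $s_{i_{j-1}} \cdots s_{i_1}(\beta_k)$, $k \geq j$, are positive
and distinct, and the first one is simple. So there is a one-parameter
subgroup $\nu_j$ of $T$ such that $\langle \beta_j, \nu_j \rangle = 0$
and $\langle \beta_k, \nu_j \rangle > 0$ for all $k > j$.

\begin{lemma}\label{lem:first}
Let $C$ be a curve through $z$, and $j$ the least index with $a_j > 0$.
Then $f_{j-1}$ contracts $C$. In any model, $C_{\gamma_j}$ is a component
of the cycle $\lim_{s \to 0} \nu_j(s) C$.
\end{lemma}

\begin{proof}
As $C$ avoids $D_1, \ldots, D_{j-1}$, the complete variety $f_{j-1}(C)$
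lies in an affine space and is a point. So $t_1, \ldots, t_{j-1}$ vanish on
$C \cap \Omega$. Next, $f_j(C)$ lies in a projective line with coordinate
$t_j$, and contains $0$ and $\infty$; thus $t_j$ is non-constant on
$C \cap \Omega$. Under $\nu_j$, a point $(0, \ldots, 0, t_j, \ldots, t_\ell)$
of $C$ tends to $(0, \ldots, 0, t_j, 0, \ldots, 0)$. Hence the limit cycle
contains infinitely many points of the $j$th axis.
\end{proof}

\begin{proposition}\label{prop:cell}
Let $\gamma = \gamma_j$.
\begin{enumerate}
\item[{\rm (i)}] $M_\gamma$ is an affine space with a linear $T$-action
and origin $C_\gamma$, on which $\nu_j$ has positive weights. It carries
a universal family of embeddings $M_\gamma \times \bP^1 \to \tX$.
\item[{\rm (ii)}] For a subtorus $T' \subset \ker(\beta_j)$, the fixed
locus $M_\gamma^{T'}$ has dimension
$\sum_k \langle \gamma_k, \gamma^\vee \rangle$, the sum being over those
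$k > j$ for which $\beta_k$ is trivial on $T'$.
\item[{\rm (iii)}] $\dim(M_\gamma) = \he(\gamma^\vee) - 1$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:first}, the curves of $M_\gamma$ lie in the fiber of
$f_{j-1}$ through $z$. This fiber is $\tX(s_{i_j}, \ldots, s_{i_\ell})$
with the $T$-action twisted by $s_{i_1} \cdots s_{i_{j-1}}$, and it has the
same roots $\gamma_j, \ldots, \gamma_\ell$. So we may assume that $j = 1$.
Let $\alpha := \beta_1$.

(i) We have
$E := \tX \setminus \bigcup_{k > 1} D_k
= G_\alpha \times^{B \cap G_\alpha} \Omega'$,
where $\Omega'$ is the open cell of $\tX(s_{i_2}, \ldots, s_{i_\ell})$.
As $D_1$ is a fiber of $f_1$, the elements of $M_\gamma$ are the sections
of $f_1 : E \to \bP^1$ through $z$. They form a locally closed subscheme
of a Hilbert scheme of $\tX$. Each section is free, so its normal bundle
$N$ is globally generated and $H^1(N(-z)) = 0$. Thus $M_\gamma$ is smooth,
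with tangent spaces $H^0(N(-z))$.

Now $\nu_1$ commutes with $G_\alpha$ and has positive weights on $\Omega'$.
So its action extends to a morphism $\bA^1 \times E \to E$ over $\bP^1$,
which sends $\{ 0 \} \times E$ onto $C_\gamma$. Hence every point of
$M_\gamma$ tends to $C_\gamma$ under $\nu_1$. A $T$-stable affine open
neighborhood of $C_\gamma$ exists by \cite{Sumihiro}, and must be all of
$M_\gamma$. Its coordinate ring is regular and positively graded, and hence
is a polynomial ring in $T$-eigenvectors.

(ii) Let $N$ be the normal bundle of $C_\gamma = G_\alpha z$. As $T'$
commutes with $G_\alpha$, the invariant part $N^{T'}$ is a
$G_\alpha$-homogeneous direct summand of $N$. It is globally generated, so
\[ \dim(M_\gamma^{T'}) = h^0(N^{T'}(-z)) = \deg(N^{T'}). \]
The weights of $N^{T'}$ at $z$ are the $\beta_k$ of the statement, while
the tangent line of $C_\gamma$ has weight $\alpha$. Therefore
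$\deg(N^{T'}) = \sum_k \langle \beta_k, \alpha^\vee \rangle
= \sum_k \langle \gamma_k, \gamma^\vee \rangle$.

(iii) This is now the computation of \cite[Lemma 4.1]{BK}. Let
$v := s_{i_2} \cdots s_{i_\ell}$. Then
$\sum_{k > 1} \gamma_k = \rho - v^{-1}\rho$ and $v\gamma = \alpha$.
Apply (ii) with $T'$ trivial.
\end{proof}

The second assertion of the next result refines the fixed point argument
in the proof of \cite[Thm.~4.3]{BK}.

\begin{proposition}\label{prop:descent}
Let $Z$ be any model, and $F \subset \cR_z$ a $T$-stable projective variety.
\begin{enumerate}
\item[{\rm (i)}] Every $C \in F$ is elementary, for every choice of $\tw$.
If $C$ has type $\gamma$, then $C_\gamma \in F$.
\item[{\rm (ii)}] $F$ contains a curve $C_\delta$ with
$\he(\delta^\vee) \leq \he(d_F) - \dim(F)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The limit cycle of Lemma \ref{lem:first} lies in $F$. So it is integral,
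and equals $C_{\gamma_j}$. Comparing degrees in $X(w)$ gives
$\sum_k a_k \deg(\gamma_k) = \deg(\gamma_j)$. Since $a_j \geq 1$ and all
$\deg(\gamma_k)$ are positive, $C$ is elementary of type $\gamma_j$.

(ii) By (i), we have $d_F = \gamma^\vee$ with $C_\gamma \in F$. This settles
the case where $\dim(F) = 0$. Otherwise, Chow forms give a finite equivariant
morphism from $F$ to the projectivization of a $T$-module. Choose a
$T$-stable hyperplane which misses the image of $C_\gamma$, and an
irreducible component $F'$ of its preimage. Then $F'$ is $T$-stable of
dimension $\dim(F) - 1$. By (i), $d_{F'} = \epsilon^\vee$ with
$C_\epsilon \in F'$; in particular, $\epsilon \neq \gamma$. Lemma
\ref{lem:semi} gives $\epsilon^\vee \leq \gamma^\vee$. Thus
$\he(d_{F'}) \leq \he(d_F) - 1$, and we conclude by induction on the dimension.
\end{proof}

\section{Lines on Schubert varieties}
\label{sec:lines}

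We identify a line of $X(w)$ through $z$ with its tangent direction.
These lines form a closed subset $\Lambda \subset \bP(T_z \Omega)$. Let
\[ \Gamma(w) := \{ \gamma \in R^+(w) \mid \deg(\gamma) = 1 \}, \qquad
\Lambda_\gamma := \{ C \in \Lambda \mid d(C) = \gamma^\vee \}. \]
By (\ref{eqn:class}), a curve through $z$ is a line if and only if it is
elementary with type in $\Gamma(w)$. So $\Lambda$ is the disjoint union of the
$\Lambda_\gamma$, $\gamma \in \Gamma(w)$, and $\Lambda_\gamma = M_\gamma$
as sets of curves. For $\delta, \gamma \in \Gamma(w)$, write
$\delta \lessdot \gamma$ if $\gamma^\vee - \delta^\vee$ is a simple coroot.
Let $\preceq$ be the partial order on $\Gamma(w)$ generated by $\lessdot$.

\begin{proposition}\label{prop:lines}
Let $\gamma \in \Gamma(w)$.
\begin{enumerate}
\item[{\rm (i)}] The tangent map $\tau : M_\gamma \to \bP(T_z \Omega)$
is an immersion. Thus,
$\Lambda_\gamma \simeq \bA^{\he(\gamma^\vee) - 1}$.
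\item[{\rm (ii)}] The closure of $\Lambda_\gamma$ is
$\oL_\gamma = \bigcup_{\delta \preceq \gamma} \Lambda_\delta$.
\item[{\rm (iii)}] There is a unique $\alpha \in \Des(w)$ such that
$\alpha \preceq \gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Write $\gamma = \gamma_j$. The curves of $M_\gamma$ are sections over
the $t_j$-line in a fiber of $f_{j-1}$. So $\tau$ maps $M_\gamma$ to the
affine space
\[ A_j := \{ dt_1 = \cdots = dt_{j-1} = 0, \ dt_j \neq 0 \}
\subset \bP(T_z \Omega). \]
Let $N$ be the normal bundle of $C_\gamma$ in $\tX$, and $N'$ that of the
line $C_\gamma$ in the ambient projective space. The map $N \to N'$ is
injective over $\Omega$. Hence the differential of $\tau$, which is
$H^0(N(-z)) \to H^0(N'(-z))$, is injective. The coordinate rings of
$M_\gamma$ and $A_j$ are positively graded by $\nu_j$. By the graded
Nakayama lemma, $M_\gamma \to A_j$ is a closed immersion.

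(ii) The $A_k$ are pairwise disjoint, so
$\Lambda \cap A_j = \Lambda_\gamma$. Thus,
$\oL_\gamma \setminus \Lambda_\gamma$ is the hyperplane section
$dt_j = 0$ of $\oL_\gamma$. Let $Y$ be one of its irreducible components,
and $\Lambda_\delta$ the cell containing the general points of $Y$.
Then $\delta^\vee < \gamma^\vee$ by Lemma \ref{lem:semi}, while
\[ \he(\delta^\vee) - 1 = \dim(\Lambda_\delta) \geq \dim(Y)
= \he(\gamma^\vee) - 2. \]
Hence $\delta \lessdot \gamma$ and $Y = \oL_\delta$. By induction on
the height, $\oL_\gamma$ is a union of cells $\Lambda_\delta$ with
$\delta \preceq \gamma$. It remains to show that $C_\delta \in \oL_\gamma$
whenever $\delta \lessdot \gamma$.

Write $\gamma^\vee - \delta^\vee = \beta^\vee$, where $\beta \in S$ and
$\deg(\beta) = 0$. The roots lying in the plane spanned by $\beta$ and
$\gamma$ form a root system $\Psi$ of rank two, with positive roots
$\Psi^+ = \Psi \cap R^+$ and basis $\{ \beta, \beta' \}$ for some $\beta'$
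(see \cite[\S 5.7]{MP} for subsystems in the Kac-Moody case).
Since $\deg(\gamma) = 1$, we have $\deg(\beta') = 1$ and
\[ \gamma^\vee = \beta'^\vee + n \beta^\vee, \qquad
\delta^\vee = \beta'^\vee + (n-1) \beta^\vee \]
for some $n \geq 1$. Write $s_{i_{j+1}} \cdots s_{i_\ell} = vu$, where
$u$ is in the Weyl group of $\Psi$ and $v(\Psi^+) \subset R^+$.
The $\gamma_k$ with $k > j$ that lie in $\Psi$ are the inversions of $u$
in $\Psi^+$. So their sum is $\rho' - u^{-1} \rho'$, where $\rho'$ is
a rational weight with value $1$ at $\beta^\vee$ and $\beta'^\vee$.
Also, $u\gamma$ is simple in $\Psi$, since $vu\gamma = \alpha_{i_j}$
is simple in $R$. Let $T'$ be the largest subtorus on which $w\beta$
and $w\gamma$ are trivial. Proposition \ref{prop:cell} gives
\[ \dim(\Lambda_\gamma^{T'}) =
\langle \rho' - u^{-1} \rho', \gamma^\vee \rangle = (n+1) - 1 = n. \]

The closure of $\Lambda_\gamma^{T'}$ is thus a $T$-stable subvariety of
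dimension $n$ of $\bP((T_z \Omega)^{T'})$. It has at least $n + 1$ fixed
points, as one sees by cutting with a $T$-stable hyperplane that misses
a fixed point, and using induction. Each fixed point is a line $C_\epsilon$,
where $\epsilon \in \Psi^+$ and $\epsilon \preceq \gamma$. So
$\epsilon^\vee = \beta'^\vee + r \beta^\vee$ with $0 \leq r \leq n$.
All these values of $r$ must therefore occur, and $r = n - 1$ gives
$C_\delta$.

(iii) A minimal element of $\Gamma(w)$ has a closed cell by (ii). This cell
is a point, so the element is a simple root by (i). A descent
$\alpha \preceq \gamma$ is unique, as it is the only simple root outside $I$
in the support of $\gamma$.
\end{proof}

\begin{remark}\label{rem:long}
Assume that $G$ is semi-simple and simply-laced, and let $L \supset T$ be
the Levi subgroup of $P$. The lines of $G/P$ through $z$ form a disjoint
union of flag varieties of $wLw^{-1}$ (\cite[Lemma 3.2, Prop.~3.3]{BK}).
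The Borel subgroup $w(B \cap L)w^{-1}$ is contained in $B$ and fixes $z$,
so it stabilizes $\Lambda_\gamma$. Each of its orbits there contains
a $T$-fixed point, and $C_\gamma$ is the only one. Hence $\Lambda_\gamma$
is a single orbit, and $\oL_\gamma$ is a Schubert variety. This agrees with
\cite[Prop.~3.7]{BK}.
\end{remark}

\section{Minimal families}
\label{sec:minimal}

\subsection{Structure of minimal families}

We say that a model $Z$ is \emph{admissible} if one of the following holds:
\begin{enumerate}
\item[(a)] The birational map $\tX(\tw) \dashrightarrow Z$ is a morphism
for some $\tw$.
\item[(b)] $Z$ is smooth, and for each prime divisor $E \subset Z$ there
is some $\tw$ such that $Z \dashrightarrow \tX(\tw)$ is a local isomorphism
at the generic point of $E$.
\item[(c)] $G$ is semi-simple and simply-laced, and $P$ is minuscule.
\end{enumerate}
Condition (a) holds for $X(w)$ and for all of Perrin's varieties
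\cite[\S 5.3]{Pe07}. Any projective resolution $q : Z \to X(w)$ without
exceptional divisors, and hence any projective small resolution, is a model
satisfying (b). Indeed, $Z$ is the relative Proj of
$\bigoplus_n \cO_{X(w)}(n \, q_* H)$ for an ample divisor $H$. As $\Omega$
is an affine space, $q_* H$ is linearly equivalent to a $B$-stable divisor,
so the $B$-action lifts. Also, $X(w)$ is normal, so both $Z$ and $\tX(\tw)$
are isomorphic to $X(w)$ above its points of codimension $1$.

\begin{proposition}\label{prop:key}
Let $Z$ be admissible, and $F$ a projective irreducible component of $\cR_z$.
Then $F = \oL_\gamma$ as sets of curves, for some $\gamma \in \Gamma(w)$.
\end{proposition}

\begin{proof}
Let $\cK$ be the corresponding family. By Proposition \ref{prop:descent},
$d_F = \gamma^\vee$ for some $\gamma \in R^+(w)$. A general $C \in F$ is
elementary of type $\gamma$ for every $\tw$, and lies on no other component
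of $\cR_z$. Given $\tw$, let $M' \subset M_\gamma$ be the largest open subset
such that $M_\gamma \times \bP^1 \dashrightarrow Z$ is defined on
$M' \times \bP^1$. It is dense, and maps injectively to $\cR_z$.
We claim that its image is contained in $F$, for a suitable $\tw$.
As $M'$ is irreducible, this holds as soon as $C \in M'$.

In case (a), we have $M' = M_\gamma$ for the given $\tw$.

In case (b), let $V_{\tw} \subset Z$ be the largest open subset on which
$Z \dashrightarrow \tX(\tw)$ is an open immersion. It is $B$-stable and
contains $\Omega$. The union of the $V_{\tw}$ has a complement of codimension
at least $2$. By freeness, it contains a general member of $\cK$, and
hence $C$, as $U_w \cK_z$ is dense in $\cK$. Since $C$ is elementary,
$C \cap \Omega \simeq \bA^1$. So $C$ has only one point outside $\Omega$,
and lies in a single $V_{\tw}$. For this $\tw$, we have $C \in M'$.

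In case (c), we have $\Gamma(w) = R^+(w)$. The component $F$ contains
$C_\gamma$ and is stable under the connected group $w(B \cap L)w^{-1}$.
So it contains all curves of $M_\gamma$, by Remark \ref{rem:long}.
This proves the claim.

It follows that $\dim(F) \geq \he(\gamma^\vee) - 1$. By Proposition
\ref{prop:descent} (ii), $F$ contains a curve $C_\alpha$ with $\alpha$ simple.
This curve is a line in $X(w)$. Hence all curves of $F$ are lines, and
$\gamma \in \Gamma(w)$. The tangent map is now a morphism
$\tau : \cU_z \to \Lambda$, whose image is the set of curves $F$. This image
is closed and irreducible, contains $M'$, and has its general points in
$\Lambda_\gamma$. So it equals $\oL_\gamma$.
\end{proof}

For $\alpha \in \Des(w)$, set
\[ \Gamma_\alpha(Z) :=
\{ \gamma \in R^+(w) \mid [C_\gamma]_Z = [C_\alpha]_Z \}. \]
These are disjoint subsets of $\Gamma(w)$, as one sees by pushing forward to
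$X(w)$. We denote their union by $\Gamma(Z)$.

\begin{theorem}\label{thm:main}
Let $Z$ be an admissible model of $X(w)$.
\begin{enumerate}
\item[{\rm (i)}] $\Gamma(Z)$ is a lower set of $(\Gamma(w), \preceq)$.
There is a bijection $\gamma \mapsto \cK^\gamma$ from its maximal elements
to the minimal families on $Z$. The curves of $\cK^\gamma$ through $z$
are the strict transforms of the lines in
$\oL_\gamma = \bigcup_{\delta \preceq \gamma} \Lambda_\delta$.
\item[{\rm (ii)}] The tangent map identifies $\cK^\gamma_z$ with the
normalization of $\oL_\gamma$. In particular,
$\dim(\cK^\gamma_z) = \he(\gamma^\vee) - 1$.
\item[{\rm (iii)}] Assume that $Z$ is smooth. Then each $\Gamma_\alpha(Z)$
has a unique maximal element, and assigning to $\alpha$ the family of
$C_\alpha$ is a bijection from $\Des(w)$ to the minimal families.
Moreover, each $\cK^\gamma_z$ is smooth and its tangent map is a closed
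immersion.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Fix $\alpha \in \Des(w)$ and an ample line bundle $H$ on $Z$. Call a curve
through $z$ an \emph{$\alpha$-line} if it has the class of $C_\alpha$ in $X(w)$.
By Proposition \ref{prop:lines}, these curves form the cells $\Lambda_\gamma$
with $\alpha \preceq \gamma$. Let $h$ be the least $H$-degree of an
$\alpha$-line. Consider the set $\cC$ of effective $1$-cycles $\xi$ on $Z$
such that $z \in \xi$, $H \cdot \xi = h$, and $q_* \xi$ has the class of
$C_\alpha$. This is a projective subset of the Chow variety.

Let $\xi \in \cC$. A component of $\xi$ through $z$ is not contracted by $q$,
and $q_* \xi$ has degree $1$. So this component is an $\alpha$-line, and
equals $\xi$ by the minimality of $h$. Thus $\cC$ is contained in $\cR_z$,
where it is open and closed. Its irreducible components are therefore
projective components of $\cR_z$. By Proposition \ref{prop:key}, they are
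the $\oL_\gamma$, where $\gamma$ runs over some subset $\Sigma$ of $\Gamma(w)$.
Every $\gamma \in \Sigma$ satisfies $\alpha \preceq \gamma$, so all these
components contain $C_\alpha$. Hence $\cC$ is connected,
$h = H \cdot C_\alpha$, and $\cC$ is the set of curves through $z$ of class
$[C_\alpha]_Z$. In particular,
\begin{equation}\label{eqn:test}
\Gamma_\alpha(Z) = \{ \delta \mid C_\delta \in \cC \} =
\{ \delta \in \Gamma(w) \mid \alpha \preceq \delta, \
H \cdot C_\delta = H \cdot C_\alpha \}.
\end{equation}
By Proposition \ref{prop:lines} (ii), this is the lower set generated by
$\Sigma$. The elements of $\Sigma$ are pairwise incomparable, since no
component of $\cC$ contains another one. So they are the maximal elements
of $\Gamma_\alpha(Z)$. Finally, every projective component of $\cR_z$ contains
some $C_\alpha$ by Propositions \ref{prop:key} and \ref{prop:lines}, and
hence is a component of the corresponding set $\cC$.

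(ii) Let $\cK = \cK^\gamma$. The fibers of $\cU$ over $\cK_z$ map
isomorphically to lines in $X(w)$, so $\mu$ embeds them in $Z$. Thus the finite
morphism $\cU_z \to \cK_z$ has reduced points as fibers, and is an isomorphism.
The tangent map $\tau : \cU_z \to \oL_\gamma$ is finite and surjective, and
$\cU_z$ is a normal variety. So it suffices to find a rational section of $\tau$.

Let $M'$ be as in the proof of Proposition \ref{prop:key}. The natural morphism
\[ U_w \times M' \times \Aut(\bP^1) \longrightarrow \Homb(\bP^1,Z) \]
has a smooth source and dominates the component that defines $\cK$. So it lifts
to the normalization of that component. This yields a morphism $M' \to \cU_z$.
Its composition with $\tau$ is an open immersion into $\oL_\gamma$, by
Proposition \ref{prop:lines} (i).

(iii) The curve $C_\alpha$ is free, so it lies in a unique family. Thus $\cC$
is irreducible, which gives the first assertion. All curves of $\cK^\gamma_z$
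are free and embedded. Hence $\cK^\gamma_z$ is smooth with tangent spaces
$H^0(N(-z))$, and its points are determined by the underlying curves.
So $\tau$ is injective. Its differential is injective at each point, by the
comparison of normal bundles in the proof of Proposition \ref{prop:lines} (i).
\end{proof}

Note that $\Gamma(X(w)) = \Gamma(w)$. So the minimal families on $X(w)$ are its
covering families of lines, and are indexed by the maximal elements of
$\Gamma(w)$. At the other extreme, $\Gamma(\tX) = \Des(w)$, which gives back
\cite[Thm.~4.3]{BK}.

\begin{proposition}\label{prop:smooth}
Let $Z$ be a normal model such that $p : \tX(\tw) \to Z$ is a morphism, and let
$\gamma = \gamma_j$ be maximal in $\Gamma(Z)$. Then $\cK^\gamma$ has a member
in the smooth locus of $Z$ if and only if $p(D_j)$ is a divisor.
For $Z = X(w)$, this means that $ws_\gamma \in W^I$ and
$\ell(ws_\gamma) = \ell(w) - 1$.
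\end{proposition}

\begin{proof}
The general members of $\cK^\gamma$ are images of general curves of
$U_w M_\gamma$, that is, of general deformations of the free curve $C_\gamma$
in $\tX$. Such a deformation meets $D_j$ and no other $D_k$.
If $p(D_j)$ is a divisor, then the points of $D_j$ lying above singular points
of $Z$ form a subset of codimension at least $2$ in $\tX$, which a general
deformation avoids. Conversely, if some member lies in the smooth locus, then
a general member does too, and is free. As it meets $p(D_j)$, this set has
codimension $1$.

Finally, $D_j$ is the Bott-Samelson variety of the word obtained by deleting
$s_{i_j}$ from $\tw$, with product $ws_\gamma$. Its image in $G/P$ has dimension
$\ell - 1$ exactly when this word is reduced and its product lies in $W^I$.
\end{proof}

\begin{example}\label{ex:blowup}
Theorem \ref{thm:main} fails for arbitrary smooth models. Let $G = {\rm SL}_3$,
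$P = B$ and $w = w_0$, and let $Z$ be the blow-up of $G/B$ at its $B$-fixed point.
For the highest root $\theta$, the conic $C_\theta$ passes through that point, so
$-K_Z \cdot C_\theta = 4 - 2 = 2$. As $C_\theta$ is free in $Z$, its family
$\cK$ satisfies $\dim(\cK_z) = 0$. So $\cK$ is minimal, although it does not
come from lines.
\end{example}

\subsection{Generalized Bott-Samelson varieties}

Let $w = w_1 \cdots w_m$, where $w_k \neq 1$ and $\ell(w) = \sum_k \ell(w_k)$.
Choose subsets $I_1, \ldots, I_m$ of $S$ such that $w_k \in W^{I_k}$ and
$I_m = I$. Set $Q_k := P_{I_k}$, and view $X(w_k)$ in $G/Q_k$. Define
\[ \hX := \overline{B \cdot (w_1 Q_1, w_1 w_2 Q_2, \ldots, w Q_m)}
\subset G/Q_1 \times \cdots \times G/Q_m. \]
This variety is the image of $\tX(\tw)$ for any $\tw$ refining the decomposition.
So the last projection $q$ makes it a model satisfying (a). Such orbit closures
go back to Magyar \cite{Magyar}. They include Perrin's varieties, for which
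$I_k = S \setminus \Des(w_k)$ when $k < m$ (see \cite[\S 5.3]{Pe07} and
\cite[Prop.~4.2]{BS}; we take the morphism to $G/P$ as the last coordinate).

Let $v_k := w_{k+1} \cdots w_m$. The sets $R^+(v_k)$ decrease from
$R^+(v_0) = R^+(w)$ to $R^+(v_m) = \emptyset$. Given $\alpha \in \Des(w)$,
let $i = i(\alpha)$ be the index such that $v_{i-1}\alpha < 0 < v_i\alpha$,
and set
\[ J_\alpha := \{ \beta \in S \mid v_k \beta \in R_{I_k}
\text{ for } i \leq k \leq m \}, \qquad
S_\alpha := J_\alpha \cup \{ \alpha \}. \]
Define $u_\alpha \in W_{S_\alpha}$ by the condition
$v_{i-1} \in W^{S_\alpha} u_\alpha$; equivalently,
\[ R^+(u_\alpha) = R^+(v_{i-1}) \cap R_{S_\alpha}. \]
Since $J_\alpha \subset I$, the only descent of $u_\alpha$ is $\alpha$.
We consider the Schubert variety $X(u_\alpha) \subset G/P$, with base point
$u_\alpha P$.

\begin{theorem}\label{thm:gbs}
Keep the above notation.
\begin{enumerate}
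\item[{\rm (i)}] $\Gamma_\alpha(\hX) = \Gamma(u_\alpha)$ for all
$\alpha \in \Des(w)$. Thus, the minimal families on $\hX$ are indexed by the
pairs $(\alpha, \gamma)$, where $\alpha \in \Des(w)$ and $\gamma$ is maximal
in $\Gamma(u_\alpha)$.
\item[{\rm (ii)}] There are closed immersions
$\iota_\alpha : X(u_\alpha) \to \hX$ with $\iota_\alpha(u_\alpha P) = z$,
such that the minimal rational curves on $\hX$ through $z$ are exactly the
images of the lines in the $X(u_\alpha)$ through their base points.
\item[{\rm (iii)}] If $X(w_{i(\alpha)})$ is smooth, then so is $X(u_\alpha)$.
If $X(w_{i(\alpha)})$ is an orbit of its stabilizer in $G$, then $X(u_\alpha)$
is homogeneous.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\alpha$, and write $u$, $J$ for $u_\alpha$, $J_\alpha$. We have
$v_k(I) \subset R^+$ for all $k$, and hence $v_k(S_\alpha) \subset R^+$
for $k \geq i$.

(i) For $\gamma \in R^+(w)$, the $k$th projection of $C_\gamma$ is the closure of
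$w v_k^{-1} U_{-v_k \gamma} Q_k/Q_k$. It is a point if $v_k \gamma < 0$.
Otherwise, its class is $v_k \gamma^\vee$ modulo $\bZ I_k^\vee$. If
$v_{k-1}\gamma < 0 < v_k \gamma$, then $v_k \gamma$ is an inversion of $w_k$,
so this class is non-zero. Thus, all projections of $C_\gamma$ and $C_\alpha$
have the same classes if and only if
\[ v_{i-1}\gamma < 0 < v_i \gamma \quad \text{and} \quad
v_k(\gamma^\vee - \alpha^\vee) \in \bZ I_k^\vee \quad (i \leq k \leq m). \]
By (\ref{eqn:test}), applied to an ample line bundle coming from the product,
these conditions characterize $\Gamma_\alpha(\hX)$. The condition for $k = m$
says that $\gamma^\vee - \alpha^\vee \in \bN I^\vee$. As
$v_k(I) \subset R^+$, the conditions for all $k \geq i$ together say that
$\gamma^\vee - \alpha^\vee \in \bN J^\vee$. This means that
$\gamma \in R_{S_\alpha}$ and $\deg(\gamma) = 1$, and implies that
$v_i \gamma > 0$. So $\Gamma_\alpha(\hX) = \Gamma(u)$, and Theorem
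\ref{thm:main} applies.

(ii) Let $L \supset T$ be the Levi subgroup with simple roots $S_\alpha$.
Let $U' \subset L$ be generated by the $U_{-\gamma}$, $\gamma \in R^+(u)$.
Then $Y := u^{-1} X(u)$ is the closure of $U'P/P$ in $L/(L \cap P)$.
For $k \geq i$, the group $L \cap P$ fixes the point $v_k^{-1} Q_k$, since
$v_k(S_\alpha) \subset R^+$ and $v_k(J) \subset R_{I_k}$. So we may define
a morphism on $Y$ by
\[ \iota(gP) := (w v_1^{-1} Q_1, \ldots, w v_{i-1}^{-1} Q_{i-1}, \
\dot w g v_i^{-1} Q_i, \ldots, \dot w g Q_m) \qquad (g \in L). \]
For $k < i$, the group $U'$ fixes $v_k^{-1} Q_k$, since
$R^+(u) \subset R^+(v_k)$. Hence $\iota(gP) = \dot w g \dot w^{-1} z$ for all
$g \in U'$, and $\iota(Y) \subset \hX$. As $q \circ \iota$ is the translation
by $\dot w$, the morphism $\iota$ is a closed immersion. We set
$\iota_\alpha := \iota \circ \dot u^{-1}$.

For $g \in U'$, the point $\dot u g P$ and its image under $\iota_\alpha$ lift
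to $\dot u g B \in X_B(u)$ and $\dot w g B \in X_B(w)$. These differ by a fixed
translation, so $\iota_\alpha$ preserves the invariant $d$ of curves through
the base points. Thus, for $\gamma \in \Gamma(u)$, it embeds the variety
$\oL_\gamma$ of $X(u)$ in the variety $\oL_\gamma$ of $X(w)$. Both are
projective of dimension $\he(\gamma^\vee) - 1$, so this embedding is onto.
We conclude by (i) and Theorem \ref{thm:main}.

(iii) As $v_i \alpha \notin R_{I_i}$, the stabilizer of $v_i^{-1} Q_i$ in $L$
is exactly $L \cap P$. So $gP \mapsto \dot v_{i-1} g v_i^{-1} Q_i$ embeds $Y$
in $G/Q_i$. The open cell of $X(w_i)$ is the product of the
$U_{-v_{i-1}\gamma}$ applied to $w_i Q_i$, where $\gamma$ runs over
$R^+(v_{i-1}) \setminus R^+(v_i)$. The image of $U'P/P$ is the subproduct
over those $\gamma$ that lie in $R_{S_\alpha}$. This is the fixed locus in that
cell of the torus $T'$, the conjugate by $v_{i-1}$ of the largest central
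subtorus of $L$. Hence $Y$ is an irreducible component of $X(w_i)^{T'}$, and
is smooth if $X(w_i)$ is smooth.

Finally, let $X(w_i)$ be an orbit of a parabolic subgroup $Q \supset B$.
The orbit maps are separable, since $U_{w_i}$ maps isomorphically to the open
cell. Taking $T'$-invariants in their differentials shows that each orbit of
the connected centralizer of $T'$ in $Q$ is open in $X(w_i)^{T'}$.
So $Y$ is one such orbit.
\end{proof}

\begin{remarks}
(i) If $P = P_{S \setminus \{ \alpha \}}$ is maximal, then $i(\alpha) = m$,
$J_\alpha = I$ and $u_\alpha = w_m$. So the minimal families on Perrin's varieties
are the covering families of lines in the last fiber $X(w_m)$, with no further
assumption. For $G$ simple, this contains \cite[Thm.~4.10]{BK}; the
semi-simple case of that theorem follows by splitting $G$ into simple factors.

(ii) For other $P$, the variety $X(u_\alpha)$ may be smaller than
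$X(w_{i(\alpha)})$, and need not be a direct factor of a fiber of the tower.
For $G = {\rm SL}_3$ and the decomposition $(s_1 s_2, s_1)$ of $w_0$, the tower is
$G/B \to \bP^2$. The descent $\alpha_2$ has $i(\alpha_2) = 1$ and
$X(u_{\alpha_2}) = \bP^1$.

(iii) Let $G$ be semi-simple over $\bC$, and $\hX$ a smooth variety of Perrin with
a rational K\"ahler form $\omega$. By \cite[Thm.~1.1]{BS}, its Gromov width is the
least area of a minimal rational curve. By Theorem \ref{thm:main}, this equals
$\min_{\alpha \in \Des(w)} \int_{C_\alpha} \omega$.
\end{remarks}

\begin{example}
Let $G = {\rm Sp}_6$ with long simple root $\alpha_3$, let
$I = \{ \alpha_1, \alpha_3 \}$, and let
$w = s_1 s_2 s_3 s_1 s_2 = s_2 s_1 s_2 s_3 s_2$. Then $X(w)$ consists of the
isotropic $2$-dimensional subspaces that meet a fixed Lagrangian subspace
non-trivially. In the basis of simple coroots, the coroots of the inversions of
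$w$ are
\[ 010, \quad 110, \quad 011, \quad 012, \quad 122. \]
The first four have degree $1$, and the maximal ones among them are $110$ and $012$.
So $X(w)$ has two minimal families, with $\dim(\cK_z) = 1$ and $2$ respectively.

The decomposition $(s_2 s_1, s_2 s_3 s_2)$ gives a $\bP^3$-bundle over $\bP^2$.
Here $\Gamma(\hX)$ has coroots $010$, $011$, $012$, and only the second family
lifts to a minimal family. The decomposition $(s_1 s_2 s_3, s_1 s_2)$ gives a
$\bP^2$-bundle over the cone over the Veronese surface. For this singular
model, $\Gamma(\hX)$ has coroots $010$, $110$, and only the first family lifts
to a minimal family.
\end{example}

\end{document}
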